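# Cut-and-paste processes with no bound on the number of blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all exchangeable Feller processes on partitions of $\mathbb N$, with no restriction on the number of blocks or on the form of the transitions. In continuous time, each such process is a unique superposition of erosion, dislocation, binary coalescence and a global operation that cuts and pastes blocks simultaneously. As a consequence, the spectral gap of the restriction to $n$ points is the same for all $n\ge2$. The decomposition is an instance of a Lévy–Itô representation, with finitely many types of jumps, that holds for every homogeneous structure in a finite relational language.

## 1. Introduction

Let $\mathcal P_A$ be the set of partitions of a set $A$, and put $[n]:=\{1,\ldots,n\}$. For $\pi\in\mathcal P_A$ and an injection $\varphi:B\to A$, let $\pi^\varphi$ be the partition of $B$ in which $i$ and $j$ share a block when $\varphi(i)$ and $\varphi(j)$ share a block of $\pi$. Relabeling and restriction are special cases. A Markov process on $\mathcal P_{\mathbb N}$ is

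- **(A)** *exchangeable* if its transition kernels commute with relabeling by finite permutations, and
- **(B)** *consistent* if, for each $n$, its restriction to $[n]$ is a Markov chain whose semigroup $(P^n_t)$ does not depend on the initial state.

Processes are time-homogeneous, are defined from every initial state, and are identified when their semigroups agree. In continuous time, $P_t^n=e^{tQ_n}$ for a rate matrix $Q_n$. Under (A), condition (B) is equivalent to the Feller property in the product topology (Section 2.2).

Crane [5] described the processes satisfying (A) and (B) on $k$-colorings, and on partitions with at most $k$ blocks, by measures on $k\times k$ stochastic matrices. We remove the bound on the number of blocks.

### 1.1. Discrete-time characterization

Let $\Delta^\downarrow$ be the set of sequences $s_1\ge s_2\ge\cdots\ge0$ with sum at most one, and let $\|\cdot\|$ be the $\ell^2$ norm.

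A *rule* consists of a countable, possibly empty, set $L$ of *shared colors* and the law $\theta$ of a random pair $(p,q)\in[0,1]^L\times\Delta^\downarrow$ such that
$$\sum_{l\in L}p_l+\sum_{l\ge1}q_l\le1\qquad\text{and}\qquad \bar p_l:=\mathbb E_\theta\,p_l>0\quad(l\in L).$$
Rules that differ by a renaming of the shared colors are identified. A rule acts on a partition $\pi$ in three steps.

1. Each block $B$ independently draws a pair $(p^B,q^B)$ from $\theta$.
2. Each element of $B$ independently takes the shared color $l$ with probability $p^B_l$, the *private color* $(B,l)$ with probability $q_l^B$, and otherwise a color that no other element has.
3. The color classes form the new partition.

Write $\kappa_\theta(\pi,\cdot)$ for the law of the outcome. The set $\Theta$ of rules carries the $\sigma$-field generated by the maps $\theta\mapsto\kappa_\theta(\pi,\pi')$, for finite partitions $\pi,\pi'$.

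**Theorem 1.1.** *The transition kernels of discrete-time exchangeable Feller chains on $\mathcal P_{\mathbb N}$ are exactly the mixtures $\int_\Theta\kappa_\theta\,\Sigma(d\theta)$, where $\Sigma$ is a probability measure on $\Theta$. The chain determines $\Sigma$.*

### 1.2. Continuous-time characterization

The identity rule $\iota$ has $L=\varnothing$ and $q=(1,0,\ldots)$. Put
$$v(\theta):=\mathbb E_\theta\big[\|p-\bar p\|^2+\|q\|^2\big]=\mathbb E_\theta\big[\|p\|^2+\|q\|^2\big]-\|\bar p\|^2.\tag{1.1}$$
Then $0\le v\le1$, and $v(\theta)=1$ only for $\theta=\iota$.

For $s\in\Delta^\downarrow$, Kingman's *paintbox* $\varrho_s$ partitions a set by giving each element, independently, color $l$ with probability $s_l$ and otherwise a color of its own.

Let $\Sigma$ be a measure on $\Theta\setminus\{\iota\}$, let $\nu$ be a measure on $\Delta^\downarrow\setminus\{(1,0,\ldots)\}$, and let $c_{\rm m},c_{\rm e}\ge0$. Consider four kinds of jumps.

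- **(I)** At rate $\Sigma(d\theta)$, the rule $\theta$ acts on the whole partition.
- **(II)** Each block is split by $\varrho_s$ at rate $\nu(ds)$.
- **(III)** Each pair of blocks merges at rate $c_{\rm m}$.
- **(IV)** Each element is detached as a singleton at rate $c_{\rm e}$.

For $\pi\neq\pi'$ in $\mathcal P_{[n]}$, let $Q_n(\pi,\pi')$ be the total rate at which (I)–(IV) turn $\pi$ into $\pi'$.

**Theorem 1.2.** *If*
$$\gamma:=\int(1-v(\theta))\,\Sigma(d\theta)+\int(1-\|s\|^2)\,\nu(ds)+c_{\rm m}+2c_{\rm e}<\infty,\tag{1.2}$$
*then the rates $Q_n$ define an exchangeable Feller process on $\mathcal P_{\mathbb N}$. Every continuous-time exchangeable Feller process on $\mathcal P_{\mathbb N}$ arises from exactly one quadruple $(\Sigma,\nu,c_{\rm m},c_{\rm e})$ satisfying (1.2).*

### 1.3. Partitions with at most $k$ blocks

Fix $2\le k<\infty$, and let $\mathcal P_{\mathbb N:k}$ be the set of partitions with at most $k$ blocks. Take $c\geq 0$ and a measure $\Sigma$ on $k\times k$ stochastic matrices that is *row–column exchangeable*, meaning invariant under separate permutations of rows and columns.

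These data define jump rates as follows. Give the blocks distinct colors from $[k]$. At rate $\Sigma(dS)$, all elements are recolored independently, from $i$ to $l$ with probability $S_{il}$. In addition, each element switches to each other color at rate $c$. Colors are then forgotten.

**Theorem 1.3.** *The continuous-time exchangeable Feller processes on $\mathcal P_{\mathbb N:k}$ correspond bijectively to the pairs $(\Sigma,c)$ as above for which $\Sigma$ does not charge the permutation matrices and*
$$\int\sum_{i,i'}\big|(SS^\top-I_k)_{ii'}\big|\,\Sigma(dS)<\infty.\tag{1.3}$$

This corrects the continuous-time part of [5, Theorem 1.5], which has $\int(1-\min_iS_{ii})\,\Sigma(dS)<\infty$ in place of (1.3). Under row–column exchangeability, that condition makes both $1-S_{11}$ and $1-S_{12}$ integrable. Their sum is at least one, so it allows only finite $\Sigma$. Example 1.8 gives a process that it omits.

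### 1.4. Convergence to equilibrium

For a process on $\mathcal P_{\mathbb N}$, put $\lambda:=\int v\,d\Sigma$ in discrete time and $\lambda:=e^{-\gamma}$ in continuous time. Let $\mathbf 0_n$ and $\mathbf 1_n$ be the partitions of $[n]$ into singletons and into one block.

**Theorem 1.4.** *For every exchangeable Feller process on $\mathcal P_{\mathbb N}$, every $n\ge2$ and every time $t>0$,*
$$\lambda^t\le\max_{\pi\in\mathcal P_{[n]}}\big\|P^n_t(\pi,\cdot)-P^n_t(\mathbf 0_n,\cdot)\big\|_{\rm TV}\le n^3\lambda^t.\tag{1.4}$$
*In particular, $P_1^n$ has spectral radius exactly $\lambda$ on functions modulo constants. If $\lambda<1$, the process has a unique stationary law, which is exchangeable, and converges to it from every initial state.*

Thus, in continuous time, the quantity $\gamma$ in (1.2) is the spectral gap of every $Q_n$, $n\ge2$. Reversibility is not assumed.

### 1.5. General state spaces

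Let $Z$ be a structure on a countably infinite set $D$, with finitely many relations, each of arity at most $r$. Assume that $Z$ is *homogeneous*: every isomorphism between finite induced substructures extends to an element of $G:=\operatorname{Aut}(Z)$.

Let $\mathcal X_A$ be the set of structures on $A$ whose finite induced substructures all embed in $Z$. Colorings, partitions, nested partitions, linear orders and triangle-free graphs are all of this form. The notation $x^\varphi$ and conditions (A) and (B) carry over to $\mathcal X_{\mathbb N}$.

For finite $A\subset D$, put
$$E_A:=\{M\in\mathcal X_D: M|_A\ne Z|_A\}.$$
A *jump measure* is a $G$-invariant measure $\chi$ on $\mathcal X_D$ such that $\chi(\{Z\})=0$ and $\chi(E_A)<\infty$ for all finite $A$. It suffices to check the last condition for $|A|\le r$. By Proposition 2.1, jump measures correspond bijectively to continuous-time exchangeable Feller processes: $\chi$ gives the rates of the jumps out of $Z$.

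Let $G_A$ be the pointwise stabilizer of $A$. A subgroup of $G$ is *open* if it contains $G_A$ for some finite $A$. We use three further terms.

- A *locus* is an open subgroup that has infinite index in every strictly larger subgroup of $G$. Its *type* is its conjugacy class.
- A finite set $A$ *pins* a locus $H$ if $H$ has finitely many conjugates under $G_A$.
- A finite measure $\alpha$ on $\mathcal X_D$ is *localized at $H$* if it is $H$-invariant, $\alpha(\{Z\})=0$, and $\alpha(E_A)=0$ whenever $A$ does not pin $H$.

A locus records where a jump takes place. For partitions, the loci of (I)–(IV) are $G$ and the stabilizers of a block, of a pair of blocks and of an element.

Let $\mathcal E_H$ be the set of probability measures that are localized at $H$ and *ergodic*, that is, extreme among the $H$-invariant probability measures.

**Theorem 1.5.** *Every jump measure has a unique representation*
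$$\chi=\sum_{H}\int_{\mathcal E_H}\mu\;\Sigma_H(d\mu),\tag{1.5}$$
*where $H$ ranges over the loci and $\Sigma_H$ is a measure on $\mathcal E_H$. The summands are mutually singular, and each $g\in G$ carries $\Sigma_H$ to $\Sigma_{gHg^{-1}}$. Conversely, every family with this equivariance defines a jump measure, provided (1.5) is finite on $E_A$ for $|A|\le r$.*

*The loci with $\mathcal E_H\ne\varnothing$ have finitely many types, no more than the number of $G$-orbits on $D^{2r}$.*

### 1.6. Discussion of main theorems

With finitely many colors, Crane's work is complemented by Crane and Lalley [6], who drop the Feller property, and by González Casanova, Kurt, Nuñez and Pérez [9], who treat partially exchangeable systems and multitype coalescents.

On $\mathcal P_{\mathbb N}$, the classical characterizations prescribe the form of the transitions. They allow only mergers [10, 12, 13], only the splitting of one block [3], or one of these at each jump, as in Berestycki's fragmentation–coalescence processes [2]. Theorem 1.2 makes no such assumption.

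The closest general result is due to Crane and Towsner [7]. They construct exchangeable Feller processes on Fraïssé spaces from random Lipschitz maps. They decompose the jump measure when the space has the $n$-disjoint amalgamation property for every $n$. Partitions fail this property at $n=3$, because $1\sim2$, $2\sim3$ and $1\not\sim3$ are incompatible. Theorem 1.5 needs only homogeneity.

Several ideas in the proofs come from earlier work.

- Reading the transition law at one universal state is the method of [5, 7].
- The proof of Theorem 1.1 uses the random labels from Aldous's proof of Kingman's theorem [1]. Shared and group-specific colors appear, for finitely many groups, in [8].
- Tsankov [15] proved, for a class of groups that includes $G$, that nonsingular actions are built from actions induced from probability-preserving actions of open subgroups. Lemma 4.2 is a version of his theorem. We prove it directly, by a weak-closure argument in the spirit of [4, 14].

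What Theorem 1.5 adds to [15] is a canonical subgroup for each jump, the constraint it places on which relations change, uniqueness, and the bound on the number of types.

### 1.7. Examples

**Example 1.6 (Fragmentation–coalescence).** Suppose that $(p,q)$ is almost surely a standard basis vector. Then $\theta$ only merges blocks, and $1-v(\theta)=\|\bar p\|^2$. When $\Sigma$ is carried by such rules, Theorem 1.2 gives the processes of [2].

**Example 1.7 (Partial mergers).** For $x,u\in(0,1]$, let each block take part with probability $x$. Let each element of a participating block move, with probability $u$, to one common new block. This rule has
$$1-v=2xu(1-u)+x^2u^2.$$
Any measure on $(0,1]^2$ that integrates this function defines a process. At $u=1$ we obtain multiple-merger coalescents [12]. For $u<1$, a single jump both splits and merges blocks, so the process lies outside the class of [2].

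**Example 1.8 (Two blocks and infinitely many global jumps).** Let $k=2$, and let $\Sigma$ be the image of $[u(1-u)]^{-3/2}du$ on $(0,1)$ under
$$u\mapsto\begin{pmatrix}1-u&u\\u&1-u\end{pmatrix}.$$
This measure is row–column exchangeable and infinite. It satisfies (1.3), whose integrand is $8u(1-u)$. By uniqueness in Theorem 1.3, no finite measure gives the same process.

Section 2 collects the tools. Theorem 1.1 is proved in Section 3, Theorem 1.5 in Section 4, Theorems 1.2 and 1.3 in Section 5, and Theorem 1.4 in Section 6.

## 2. Preliminaries

### 2.1. Classical results

Besides de Finetti's theorem and the Hewitt–Savage zero–one law, we use the following facts.

*Partial exchangeability* [1, Section 3]. Suppose that the law of a real array $(X_{ij})$ with countably many infinite rows is invariant under separate permutations within the rows. Then each row has a limiting empirical law $\xi_i$. Given all the $\xi_i$, the entries are independent and $X_{ij}\sim\xi_i$.

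*Kingman's theorem* [1, 10]. The map $s\mapsto\varrho_s$ is a Borel bijection from $\Delta^\downarrow$ onto the extreme exchangeable laws on $\mathcal P_{\mathbb N}$.

*Ergodic decomposition* [16]. For an open subgroup $H\le G$, there is a Borel map $e_H$ from $\mathcal X_D$ to the ergodic $H$-invariant laws such that
$$\mu(e_H=\mu)=1\qquad\text{and}\qquad\alpha=\int e_H(M)\,\alpha(dM)\tag{2.1}$$
for every ergodic $\mu$ and every finite invariant $\alpha$. The theorem for countable groups applies, because a countable dense subgroup of $H$ has the same finite invariant measures.

*Neumann's lemma* [11]. If a group acts with all orbits infinite, then every finite set is disjoint from one of its translates.

### 2.2. Exchangeable Markov processes

We recall why (B) and the Feller property are equivalent under (A); compare [7]. Functions of finite restrictions are dense in $C(\mathcal X_{\mathbb N})$, so (B) implies the Feller property.

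Conversely, let $f(x)$ depend only on $x|_{[n]}$. Then $P_tf$ is continuous and invariant under the finite permutations that fix $[n]$ pointwise. Each cylinder $\{x:x|_{[n]}=y\}$ contains a copy of $Z$, and by homogeneity the orbit of that copy under these permutations is dense in the cylinder. Hence $P_tf$ depends only on $x|_{[n]}$, which gives (B).

**Proposition 2.1.** *The formula*
$$Q_n(Z^\varphi,y)=\chi(\{M:M^\varphi=y\}),\qquad\varphi:[n]\to D\text{ injective},\quad y\ne Z^\varphi,\tag{2.2}$$
*is a bijection between continuous-time exchangeable Feller processes on $\mathcal X_{\mathbb N}$ and jump measures. With $P_1^n$ in place of $Q_n$ and all $y$ allowed, it is a bijection between discrete-time exchangeable Feller chains and $G$-invariant probability measures on $\mathcal X_D$.*

*Proof.* By Kolmogorov's extension theorem, a process satisfying (A) and (B) amounts to a family of rate matrices such that
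$$Q_m(x^\psi,z)=\sum_{y:\,y^\psi=z}Q_n(x,y)\tag{2.3}$$
for all injections $\psi:[m]\to[n]$ and all $z\ne x^\psi$.

Every $x\in\mathcal X_{[n]}$ equals $Z^\varphi$ for some $\varphi$, and two choices of $\varphi$ differ by an element of $G$. So a jump measure defines finite rates through (2.2), and they satisfy (2.3).

Conversely, (2.3) says that the masses which (2.2) assigns to cylinder subsets of $E_A$ are well defined and additive. They extend uniquely to a finite measure on the compact set $E_A$. These measures are compatible, and $\bigcup_AE_A=\mathcal X_D\setminus\{Z\}$, so they define $\chi$. It is invariant because $Z^{g\circ\varphi}=Z^\varphi$ for $g\in G$.

In discrete time the same argument applies to all cylinder sets at once. ∎

For partitions with at most $k\le\infty$ blocks, we take $D=[k]\times\mathbb N$, where $[\infty]:=\mathbb N$. The structure $Z$ is the partition of $D$ into its *rows* $\{i\}\times\mathbb N$. The group $G$ permutes the rows and, separately, the points within each row.

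### 2.3. Loci

By homogeneity, $G$ has finitely many orbits on each $D^n$. Therefore
$$U\backslash G/V\text{ is finite for all open subgroups }U,V.\tag{2.4}$$
A subgroup containing $V$ is a union of double cosets of $V$, so an open subgroup lies in only finitely many subgroups. Hence there are countably many open subgroups, and each has finite index in some locus.

By (2.4), a locus has finite index in its normalizer, and so equals it. We let $G$ act on loci by $g\cdot H:=gHg^{-1}$. The stabilizer of $H$ is then $H$ itself.

**Lemma 2.2.**

*(a) Only finitely many loci of a given type have finite orbit under a given open subgroup.*

*(b) If $H$ and $K$ are loci and the orbits $K\cdot H$ and $H\cdot K$ are finite, then $H=K$.*

*(c) The number of types of loci pinned by sets of at most $r$ points is at most the number of $G$-orbits on $D^{2r}$.*

*Proof.* (a) The type of $H$ is the $G$-set $G/H$. By (2.4), an open subgroup has finitely many orbits on it.

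(b) For $J$ of the same type as $H$, let $C(J)$ be the set of loci of this type with finite $J$-orbit. This set is finite, contains $J$, and satisfies $C(g\cdot J)=g\cdot C(J)$.

If $J\in C(H)$, then $H\cap J$ has finite index in $H$, so $C(J)\subseteq C(H)$. The two sets have the same size and therefore coincide. It follows that the stabilizer of the set $C(H)$ is transitive on it, and so contains $H$ with index $|C(H)|$. Since $H$ is a locus, $C(H)=\{H\}$.

Each member of the finite set $K\cdot H$ has finite orbit under $H\cap K$. This subgroup has finite index in $H$, because $H\cdot K$ is finite. Hence $K\cdot H\subseteq C(H)$, that is, $K\le H$. By symmetry, $K=H$.

(c) Let $\mathbf a\in D^r$ be a tuple whose set of entries $A$ pins $H$. Let $\Phi$ be the set of loci that are pinned by $A$ and have infinite $H$-orbit. Enumerate the types, and let $\Phi_m$ consist of the members of $\Phi$ of the first $m$ types. By (a), $\Phi_m$ is finite. It is invariant under $U:=H\cap G_A$.

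By Neumann's lemma, the sets
$$T_m:=\{h\in H:(h\cdot\Phi_m)\cap\Phi_m=\varnothing\}$$
are nonempty. They decrease and are unions of double cosets of $U$. By (2.4) they have a common element $h$, and $(h\cdot\Phi)\cap\Phi=\varnothing$.

Thus $H$ is pinned by both $A$ and $hA$, and every locus pinned by both sets has finite $H$-orbit. By (b), at most one locus has these two properties. So the pair $(\mathbf a,h\mathbf a)\in D^{2r}$ determines $H$, and its orbit determines the type of $H$. ∎

## 3. Discrete-time cut-and-paste chains

In this section $D=\mathbb N\times\mathbb N$. Put $\mu_\theta:=\kappa_\theta(Z,\cdot)$, which is a $G$-invariant law on $\mathcal P_D$.

**Proposition 3.1.** *The map $\theta\mapsto\mu_\theta$ is a bijection from $\Theta$ onto the ergodic $G$-invariant laws on $\mathcal P_D$.*

*Proof.* *Each $\mu_\theta$ is ergodic.* A partition with law $\mu_\theta$ is a function of i.i.d. data attached to the rows, and permuting the data permutes the rows. If $\mu'\le2\mu_\theta$ is an invariant law, its density is an almost surely symmetric function of these data. By the Hewitt–Savage law the density is constant, so $\mu'=\mu_\theta$.

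*Every ergodic law $\mu$ occurs.* Draw $M\sim\mu$, and give its blocks independent uniform labels in $[0,1]$. Let $X_{ij}$ be the label of the block containing $(i,j)$. The array $X$ has a $G$-invariant law, and its level sets are the blocks of $M$.

By partial exchangeability, the entries are conditionally independent given the empirical laws $\xi_i$ of the rows. The sequence $(\xi_i)$ is itself exchangeable. By de Finetti's theorem, $\mu$ is a mixture of the partition laws obtained when the $\xi_i$ are i.i.d. copies of some random measure $\xi$. These laws are invariant and $\mu$ is extreme, so $\mu$ equals one of them.

Fix the corresponding $\xi$, and let $L$ be the set of atoms of the deterministic measure $\mathbb E\xi$. Put $p_l:=\xi(\{l\})$ for $l\in L$, and let $q$ list the masses of the other atoms of $\xi$ in decreasing order. The law $\theta$ of $(p,q)$ is a rule.

Two entries in different rows are independent with law $\mathbb E\xi$, so almost surely they can agree only at a point of $L$. Two entries in row $i$ can agree only at an atom of $\xi_i$. The points of $L$ therefore act as shared colors, the other atoms act as private colors, and the diffuse part produces singletons. Hence $\mu=\mu_\theta$.

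*The rule is determined.* Consider the construction of $M\sim\mu_\theta$. By the strong law of large numbers, the following hold almost surely.

- Every shared color appears in infinitely many rows, since $\bar p_l>0$. So the shared colors correspond bijectively to the blocks of $M$ that meet more than one row.
- For the pair $(p^i,q^i)$ drawn by row $i$, the vector $p^i$ gives the frequencies of those blocks in that row. The vector $q^i$ gives the ranked frequencies of the remaining blocks in that row.
- The empirical law of the pairs $(p^i,q^i)$ converges weakly to $\theta$.

If $\mu_\theta=\mu_{\theta'}$, couple the two constructions so that they produce the same $M$. Fix one outcome at which the three statements hold for both. The first gives a bijection between the two sets of shared colors, and the other two show that it carries $\theta$ to $\theta'$. ∎

*Proof of Theorem 1.1.* The action of a rule commutes with restriction, so $\kappa_\theta$ corresponds to $\mu_\theta$ under Proposition 2.1. In particular, the bijection of Proposition 3.1 identifies the $\sigma$-field of $\Theta$ with the Borel $\sigma$-field on ergodic laws. By (2.1), every invariant law is a unique mixture of the $\mu_\theta$. Every such mixture is invariant, and Proposition 2.1 completes the proof. ∎

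## 4. Lévy–Itô representation

We return to a general homogeneous structure $Z$. Note that $gE_A=E_{gA}$ for $g\in G$.

**Lemma 4.1.** *Measures localized at different loci are mutually singular.*

*Proof.* Let $\alpha$ and $\beta$ be localized at $H$ and $K$, and suppose that $\alpha\wedge\beta$ has mass $w>0$. Since $\beta$ is finite and $\beta(\{Z\})=0$, there is a finite $A$ with $\beta(E_A^c)<w$. For $g\in K$,
$$\alpha(E_{gA})\ge w-\beta(E_{gA}^c)=w-\beta(E_A^c)>0.$$
So $gA$ pins $H$, or equivalently $A$ pins $g^{-1}\cdot H$. By Lemma 2.2(a), $K\cdot H$ is finite. By symmetry so is $H\cdot K$, and Lemma 2.2(b) gives $H=K$. ∎

Given a jump measure $\chi$, call a Borel set $B$ an *$H$-set* if $\chi(B)<\infty$ and $\chi|_B$ is localized at $H$.

**Lemma 4.2.** *A nonzero jump measure has an $H$-set of positive measure for some locus $H$.*

*Proof.* The group $G$ acts isometrically on the real Hilbert space $L^2(\chi)$. Choose a finite $A_0$ with $\chi(E_{A_0})>0$, and put $f:=\mathbf 1_{E_{A_0}}$. Since $G_{A_0}$ fixes $f$, (2.4) shows that the inner products $\langle gf,g'f\rangle$ form a finite set $T$.

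Let $W$ be the weak closure of $Gf$. It is weakly compact and $G$-invariant, and it consists of nonnegative functions. Taking limits in one variable at a time shows that all inner products between members of $W$ lie in $T$. So distinct members of $W$ are at distance at least some $\varepsilon>0$, and we may choose a nonzero $\xi\in W$ of least norm.

The stabilizer $V$ of $\xi$ is open. Indeed, $\xi$ is at distance less than $\varepsilon/2$ from a function of $M|_A$, for some finite $A$. Then $\|g\xi-\xi\|<\varepsilon$ for $g\in G_A$, which forces $g\xi=\xi$.

We claim that
$$g_n\xi\to0\text{ weakly whenever the cosets }g_nV\text{ are distinct}.\tag{4.1}$$
For $m\ne n$ we have $\langle g_m\xi,g_n\xi\rangle\le\|\xi\|^2-\varepsilon^2/2$. Hence every weak subsequential limit is a member of $W$ with norm less than $\|\xi\|$. It must be zero, which proves (4.1).

Let $H$ be a locus containing $V$ with finite index, and put $\zeta:=\sum_{hV\in H/V}h\xi$. This function is nonnegative, nonzero and $H$-invariant. For small $\delta>0$, the set $B:=\{\zeta>\delta\}$ has finite positive measure, and $\chi|_B$ is $H$-invariant.

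If $A$ does not pin $H$, choose $g_n\in G_A$ with distinct cosets $g_nH$. By (4.1),
$$\delta\,\chi(B\cap E_A)\le\langle\zeta,\mathbf 1_{E_A}\rangle=\langle g_n\zeta,\mathbf 1_{E_A}\rangle\longrightarrow0.$$
Thus $B$ is an $H$-set. ∎

*Proof of Theorem 1.5.* *Existence.* Since $\chi$ is $\sigma$-finite, for each locus $H$ there is a countable union $\Omega_H$ of $H$-sets that contains every $H$-set up to a null set. An $H$-set is $H$-invariant up to null sets, so differences of $H$-sets are $H$-sets. We may therefore take the union to be disjoint.

Up to null sets, $g\Omega_H=\Omega_{g\cdot H}$, and by Lemma 4.1 the sets $\Omega_H$ are pairwise disjoint. The restriction of $\chi$ to the complement of their union is a jump measure with no $H$-set of positive measure for any $H$. By Lemma 4.2 it vanishes. Hence
$$\chi=\sum_H\chi_H,\qquad\chi_H:=\chi|_{\Omega_H}.$$

Apply (2.1) to each of the $H$-sets that make up $\Omega_H$. Localization asks that countably many given sets be null, so it passes to almost every ergodic component. The image $\Sigma_H$ of $\chi_H$ under $e_H$ is therefore carried by $\mathcal E_H$, and (1.5) holds with mutually singular summands.

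*Uniqueness.* Suppose also that $\chi=\sum_H\chi'_H$, with $\chi_H'=\int_{\mathcal E_H}\mu\,\Sigma'_H(d\mu)$. The sets $\{\mu:\mu(E_A)>1/2\}$ cover $\mathcal E_H$ and have finite $\Sigma'_H$-measure. So $\chi'_H$ is a countable sum of measures localized at $H$.

By Lemma 4.1, $\chi_H'$ and $\chi_K$ are mutually singular for $K\ne H$. Since $\chi'_H\le\chi$, it follows that $\chi_H'$ is carried by $\Omega_H$. This holds for all $H$, so $\chi_H'=\chi_H$. By the first identity in (2.1), $\Sigma_H'$ is the image of $\chi_H$ under $e_H$, which is $\Sigma_H$.

Equivariance follows from uniqueness and the invariance of $\chi$. The converse assertion is immediate from the definition of a jump measure.

*Number of types.* If $\mu\in\mathcal E_H$, then $\mu(E_A)>0$ for some $A$ with $|A|\le r$. This set pins $H$, and Lemma 2.2(c) applies. ∎

## 5. Continuous-time cut-and-paste processes

Now let $D=[k]\times\mathbb N$ with $2\le k\le\infty$, and let $Z$ be the partition into rows.

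### 5.1. The loci

Call a finite set $F$ of points and rows *closed* if it contains the row of each of its points and, when $k<\infty$, contains all the rows. For finite $A\subset D$, let $\bar A$ be the least closed set containing $A$.

Let $G_F$ be the group that fixes each point of $F$ and maps each row of $F$ onto itself. Let $H_F$ be the stabilizer of the set $F$. Then $G_F$ is open and has finite index in $H_F$.

**Lemma 5.1.** *The map $F\mapsto H_F$ is a bijection from closed sets to loci. A finite set $A$ pins $H_F$ if and only if $F\subseteq\bar A$.*

*Proof.* We first show that $G_F$ and $G_{F'}$ generate $G_{F\cap F'}$. The subgroup they generate is open, hence closed under pointwise convergence. A dense subgroup of $G_{F\cap F'}$ is generated by two kinds of transpositions $(a\,b)$ with $a,b\notin F\cap F'$: those of two points in one row, and those of two rows, exchanged column by column.

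Choose a third point in that row, or a third row, $c\notin F\cup F'$. Then $(a\,b)=(a\,c)(b\,c)(a\,c)$, and each factor lies in $G_F$ or in $G_{F'}$. This proves the claim.

Consequently, for every open subgroup $H$ there is a least closed $F$ with $G_F\le H$. For $h\in H$ we also have $G_{hF}\le H$, so $hF=F$. Thus $G_F\le H\le H_F$, and if $H$ is a locus then $H=H_F$.

The points and rows with finite $H_F$-orbit are exactly those of $F$. So $H_F$ determines $F$, and any group containing $H_F$ with finite index preserves $F$. Hence $H_F$ is a locus.

Finally, $A$ pins $H_F$ exactly when $F$ has finite $G_A$-orbit. The points and rows with finite $G_A$-orbit are those of $\bar A$. ∎

### 5.2. The local jumps

Every finite set pins $G$, so $\mathcal E_G$ consists of all ergodic $G$-invariant laws other than $\delta_Z$. The next proposition treats the remaining loci.

**Proposition 5.2.** *If $k=\infty$, the members of the sets $\mathcal E_H$ with $H\ne G$ are exactly the following:*

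*(i) for $H$ the stabilizer of a row $R$, the laws $\varrho_s^R$, $s\ne(1,0,\ldots)$, which split $R$ by $\varrho_s$ and leave the other rows unchanged;*

*(ii) for $H$ the stabilizer of a pair of rows $\{R,R'\}$, the point mass $m_{R,R'}$ at the partition that merges them;*

*(iii) for $H$ the stabilizer of a point $a$, the point mass $\epsilon_a$ at the partition that detaches $a$ as a singleton.*

*If $k<\infty$, there is one such law for each point $a$, and there are no others. It moves $a$ to a uniformly chosen other row.*

*Proof.* Each listed law is ergodic and localized at the stated locus. Conversely, let $\mu\in\mathcal E_{H_F}$ with $H_F\ne G$, and draw $M\sim\mu$. Almost surely $M\ne Z$. By Lemma 5.1, $M$ agrees with $Z$ on every pair of points $A$ with $F\not\subseteq\bar A$.

Suppose first that $F$ contains a point $a$, lying in the row $R$. Then $M$ and $Z$ agree on $D\setminus\{a\}$, so $a$ must be separated from the rest of $R$. Every pair $\{a,b\}\subset R$ changes, which forces $F=\overline{\{a\}}$.

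The group $H_F$ is transitive on the other rows. The events that $a$ joins one of these rows are therefore equally likely, and they are disjoint. If $k=\infty$, they all have probability zero, and we obtain (iii). If $k<\infty$, then $a$ cannot be a singleton, since that would give $k+1$ blocks. So it joins a uniformly chosen other row.

Suppose next that $F$ contains no point. Since $H_F\ne G$, we have $k=\infty$ and $F\ne\varnothing$. Some pair of points changes with positive probability, so $F$ consists of one row or two.

If $F=\{R,R'\}$, only pairs with one point in each of these rows can change. Every row stays intact, so $R$ and $R'$ merge. This is (ii).

If $F=\{R\}$, the other rows stay intact and separate from one another. As above, a point of $R$ joins each of them with equal probability, hence with probability zero. So $M$ differs from $Z$ only by a partition of $R$. The group $H_F$ induces all permutations of $R$, and Kingman's theorem gives (i). ∎

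*Proof of Theorem 1.2.* By Proposition 3.1, $\mathcal E_G=\{\mu_\theta:\theta\ne\iota\}$. The group $G$ is transitive on rows, on pairs of rows and on points. By Theorem 1.5 and Proposition 5.2, every jump measure is therefore uniquely of the form
$$\chi=\int\mu_\theta\,\Sigma(d\theta)+\sum_R\int\varrho_s^R\,\nu(ds)+c_{\rm m}\sum_{\{R,R'\}}m_{R,R'}+c_{\rm e}\sum_a\epsilon_a.\tag{5.1}$$
Conversely, (5.1) is a jump measure exactly when $\chi(E_A)<\infty$ for all pairs of points $A$.

For two points in the same row,
$$\chi(E_A)=\int\big(1-\mathbb E_\theta[\|p\|^2+\|q\|^2]\big)\,\Sigma(d\theta)+\int(1-\|s\|^2)\,\nu(ds)+2c_{\rm e}.\tag{5.2}$$
For two points in different rows,
$$\chi(E_A)=\int\|\bar p\|^2\,\Sigma(d\theta)+c_{\rm m}.\tag{5.3}$$
By (1.1), these two quantities sum to $\gamma$. Finally, (2.2) turns the four terms of (5.1) into the rates (I)–(IV). ∎

*Proof of Theorem 1.3.* For a stochastic matrix $S$, color the points of $[k]\times\mathbb N$ independently, using the $i$th row of $S$ for the points of row $i$. Let $\mu_S$ be the law of the resulting partition. Its average $\bar\mu_S$ over the row permutations of $S$ is $G$-invariant. It depends only on the class $[S]$ of $S$ under row and column permutations.

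Let $\mu$ be an ergodic $G$-invariant law, and color the blocks of $M\sim\mu$ by a uniformly chosen injection into $[k]$. By partial exchangeability, $\mu$ is a mixture of the $\mu_S$. Averaging over row permutations shows that it is a mixture of the $\bar\mu_S$. Being extreme, it equals one of them.

Under $\bar\mu_S$, the frequencies of the blocks within the rows determine $[S]$ almost surely. So different classes give different laws. It also follows that almost every ergodic component of $\bar\mu_S$ is $\bar\mu_S$ itself, so $\bar\mu_S$ is ergodic. Moreover, $\bar\mu_S=\delta_Z$ exactly when $S$ is a permutation matrix.

Measures on the classes $[S]$ correspond bijectively to row–column exchangeable measures on matrices. By Theorem 1.5 and Proposition 5.2, every jump measure is thus uniquely of the form
$$\int\mu_S\,\Sigma(dS)+c\rho,$$
where $\Sigma$ is row–column exchangeable and does not charge the permutation matrices. Here $\rho$ gives unit mass to each move of one point to another row.

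Clearly $\rho(E_A)<\infty$. If $A$ consists of two points, in rows $i$ and $i'$, then $\mu_S(E_A)=|(SS^\top-I_k)_{ii'}|$. So the measure above is a jump measure exactly when (1.3) holds. ∎

## 6. Equilibrium

The quantity $v(\theta)$ is determined by the action of $\theta$ on two points. It nevertheless controls the dependence on the initial state for any number of points.

**Lemma 6.1.** *For every rule $\theta$ and every $\pi\in\mathcal P_{[n]}$,*
$$\|\kappa_\theta(\pi,\cdot)-\kappa_\theta(\mathbf 0_n,\cdot)\|_{\rm TV}\le n^3v(\theta).$$

*Proof.* We show that replacing one block $B$ of size $m$ by singletons changes the law of the outcome by at most $nm^2v(\theta)$ in total variation. Summing over the blocks then proves the lemma.

Fix $f:\mathcal P_{[n]}\to[0,1]$. Condition on the colors outside $B$, which have the same law in both experiments and are independent of the colors inside $B$. Let $C$ consist of the shared colors and the private colors of $B$, and write $*$ for taking a color of one's own. The value of $f$ at the outcome is then a function $h:(C\cup\{*\})^B\to[0,1]$.

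For a subprobability vector $w$ on $C$, let $\Psi(w)$ be the mean of $h$ when its arguments are i.i.d. from $w$, with the missing mass placed on $*$. If $B$ is a block, the conditional mean of $f$ is $\mathbb E_\theta\Psi((p,q))$. If $B$ is replaced by singletons, each element draws its own pair, and a private color has the same effect as $*$. The conditional mean is then $\Psi(w_0)$, where $w_0:=(\bar p,0)$.

Put $\eta:=(p-\bar p,q)$, so that $\mathbb E_\theta\|\eta\|^2=v(\theta)$. Since $\eta$ is summable, $\phi(u):=\Psi(w_0+u\eta)$ is a polynomial on $[0,1]$. Let $\mathbb E_u$ denote expectation over arguments drawn from $w_0+u\eta$, and let $h_j(c)$ be $h$ with argument $j$ set to $c$. Then
$$\phi'(0)=\sum_{j\in B}\sum_{c\in C}\eta_c\,\mathbb E_0[h_j(c)-h_j(*)].$$
At $u=0$ no other element carries a private color of $B$, so the terms with private $c$ vanish. For shared $c$ we have $\mathbb E_\theta\eta_c=0$, and the coefficient of $\eta_c$ does not depend on $(p,q)$. Hence $\mathbb E_\theta\phi'(0)=0$.

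With the analogous notation for two arguments,
$$\phi''(u)=\sum_{j\ne j'}\mathbb E_u\sum_{c,c'\in C}\eta_c\eta_{c'}\big[h_{jj'}(c,c')-h_{jj'}(c,*)-h_{jj'}(*,c')+h_{jj'}(*,*)\big].$$
The bracket is at most $2$ in absolute value. Let $U\subseteq C$ be the set of colors carried by the other $n-2$ elements of $[n]$. A color used only once has the same effect as $*$, so the bracket vanishes unless $c=c'$ or $c,c'\in U$. By the Cauchy–Schwarz inequality, the inner sum is bounded in absolute value by
$$2\|\eta\|^2+2\Big(\sum_{c\in U}|\eta_c|\Big)^2\le2n\|\eta\|^2.$$
Taylor's theorem gives $|\phi(1)-\phi(0)-\phi'(0)|\le nm^2\|\eta\|^2$. Taking expectations completes the proof. ∎

*Proof of Theorem 1.4.* By Theorem 1.1, the kernel at time $t$ equals $\int\kappa_\theta\,\Sigma^{(t)}(d\theta)$ for some probability measure $\Sigma^{(t)}$. By (1.1),
$$v(\theta)=\kappa_\theta(\mathbf 1_2,\mathbf 1_2)-\kappa_\theta(\mathbf 0_2,\mathbf 1_2).$$
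Therefore
$$\int v\,d\Sigma^{(t)}=P_t^2(\mathbf 1_2,\mathbf 1_2)-P^2_t(\mathbf 0_2,\mathbf 1_2).$$
The right side is the second eigenvalue of the two-state matrix $P_t^2$, and so equals $\lambda^t$. In continuous time this uses the fact that the two jump rates, (5.2) and (5.3), sum to $\gamma$.

Lemma 6.1 now gives the upper bound in (1.4). For the lower bound, take $\pi=\mathbf 1_n$ and the event that $1$ and $2$ share a block.

Up to a factor of two, the middle term of (1.4) is the operator norm of $P_t^n$ on functions modulo constants, normed by their oscillation. The spectral radius formula gives the second assertion.

If $\lambda<1$ and $\varpi_n$ is any stationary law of the finite chain, then (1.4) yields
$$\|P_t^n(\pi,\cdot)-\varpi_n\|_{\rm TV}\le2n^3\lambda^t.$$
So $\varpi_n$ is unique and attracts every initial state. By uniqueness, the laws $\varpi_n$ are compatible under relabeling and restriction. Their projective limit is the required stationary law. ∎

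## 7. Concluding remarks

### 7.1. Poissonian construction

The processes of Theorem 1.2 can be built pathwise in the manner of [5]. For $\pi\in\mathcal P_{\mathbb N}$, list the blocks in order of their least elements, and put $\varphi_\pi(j):=(i,j)$ when $j$ lies in the $i$th block. At each atom $(t,M)$ of a Poisson process with intensity $dt\otimes\chi$, replace the current state $\pi$ by $M^{\varphi_\pi}$.

The effect on $[n]$ depends on $\pi$ only through $\pi|_{[n]}$. It is trivial unless $M\in E_{[n]\times[n]}$, which happens at finite rate. The restrictions are therefore well defined and compatible, and by (2.2) they have the rates $Q_n$.

### 7.2. Bounded and unbounded numbers of blocks

Theorem 1.3 is not a special case of Theorem 1.2. With finitely many blocks, a single element can move to another block, because it can choose its destination uniformly. With infinitely many blocks there is no such choice, and erosion takes the place of this move. Conversely, a block or a pair of blocks defines a locus other than $G$ only when $k=\infty$. This explains why dislocation and binary coalescence appear as separate terms only in Theorem 1.2.

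### 7.3. Other state spaces

For a general homogeneous structure, Theorem 1.5 reduces the continuous-time classification to the description of ergodic probability measures for finitely many open subgroups. It does not list those measures. That step depends on the structure, and we have carried it out only for partitions.

## References

[1] Aldous, D. J. (1985). Exchangeability and related topics. In *École d'Été de Probabilités de Saint-Flour XIII—1983*. Lecture Notes in Math. **1117** 1–198. Springer, Berlin.

[2] Berestycki, J. (2004). Exchangeable fragmentation-coalescence processes and their equilibrium measures. *Electron. J. Probab.* **9** 770–824.

[3] Bertoin, J. (2001). Homogeneous fragmentation processes. *Probab. Theory Related Fields* **121** 301–318.

[4] Chevalier, A. and Hrushovski, E. (2021). Piecewise interpretable Hilbert spaces. Preprint.

[5] Crane, H. (2014). The cut-and-paste process. *Ann. Probab.* **42** 1952–1979.

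[6] Crane, H. and Lalley, S. P. (2013). Exchangeable Markov processes on $[k]^{\mathbb N}$ with cadlag sample paths. arXiv:1307.1713.

[7] Crane, H. and Towsner, H. (2016). The structure of combinatorial Markov processes. arXiv:1603.05954.

[8] Franzolini, B., Lijoi, A., Prünster, I. and Rebaudo, G. (2025). Multivariate species sampling models. arXiv:2503.24004.

[9] González Casanova, A., Kurt, N., Nuñez, I. and Pérez, J. L. (2025). Partially exchangeable Markov chains and characterisation of multitype Lambda-coalescents. arXiv:2511.05435.

[10] Kingman, J. F. C. (1982). The coalescent. *Stochastic Process. Appl.* **13** 235–248.

[11] Neumann, P. M. (1976). The structure of finitary permutation groups. *Arch. Math.* **27** 3–17.

[12] Pitman, J. (1999). Coalescents with multiple collisions. *Ann. Probab.* **27** 1870–1902.

[13] Schweinsberg, J. (2000). Coalescents with simultaneous multiple collisions. *Electron. J. Probab.* **5**, no. 12.

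[14] Tsankov, T. (2012). Unitary representations of oligomorphic groups. *Geom. Funct. Anal.* **22** 528–555.

[15] Tsankov, T. (2024). Non-singular and probability measure-preserving actions of infinite permutation groups. arXiv:2411.04716.

[16] Varadarajan, V. S. (1963). Groups of automorphisms of Borel spaces. *Trans. Amer. Math. Soc.* **109** 191–220.
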